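\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\I{\mathcal I}
\newcommand\OO{\mathcal O}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\D{{\scriptscriptstyle \operatorname{D}}}
\newcommand\HH{\operatorname{H}}
\newcommand\M{\operatorname{M}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hilb{\operatorname{Hilb}}

\title{A short proof of the Choi--Maican theorem on plane sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short derivation of the torus fixed locus and the integral homology of the moduli space of stable plane sheaves with Hilbert polynomial $4m+1$. Stability is tested on the cokernels of sections, and the only torus weights needed are those of a three-dimensional extension space.
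\end{abstract}

\maketitle

\section{Introduction}

Let $\M=\M_{\PP^2}(4,1)$ be the moduli space of semi-stable sheaves with Hilbert polynomial $4m+1$ on the complex projective plane. All these sheaves are stable, and $\M$ is smooth and projective \cite{lepotier}. The torus $T=(\CC^*)^2$ acts on $\PP^2$ by $(t_1,t_2)\cdot(x_0,x_1,x_2)=(x_0,t_1^{-1}x_1,t_2^{-1}x_2)$, and hence on $\M$ by transport of sheaves. The purpose of this note is to simplify the proof of the following theorem of Choi and Maican \cite{choi-maican}.

\begin{theorem}
\label{main_theorem}
The fixed locus $\M^T$ is the disjoint union of $180$ points and $6$ copies of $\PP^1$. The groups $\HH_i(\M,\ZZ)$ are torsion-free, and the Poincar\'e polynomial of $\M$ is
\begin{multline*}
P_{\M}(x) = 1+2x^2+6x^4+10x^6+14x^8+15x^{10}+16x^{12}+16x^{14}+16x^{16} \\
+16x^{18}+16x^{20}+16x^{22}+15x^{24}+14x^{26}+10x^{28}+6x^{30}+2x^{32}+x^{34}.
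\end{multline*}
\end{theorem}

There are two proofs in \cite{choi-maican}. Each lists all fixed sheaves and then finds the $17$ tangent weights at every one of them. The first uses diagrams of equivariant sheaves. The second uses a computer and the classification by free resolutions of Dr\'ezet and Maican \cite{drezet-maican}, which rests on the Beilinson spectral sequence and on quotients by non-reductive groups. Sahin \cite{sahin} had earlier found the Euler number $192$ by stratifying $\M$ according to spaces of sections. Choi and Chung \cite{choi-chung} obtained the Betti numbers by wall-crossing for stable pairs, and $\M$ is related to a projective bundle by a blow-up and a blow-down in \cite{chung-moon, iena}. The work closest to this note is that of Yuan. In \cite{yuan} the Betti numbers are found by adding up the classes of three strata, and in \cite{yuan-pavings} the fixed locus is cut into $186$ points and $6$ affine lines. Both computations rely on a classification of the sheaves by $4\times 4$ matrices of forms.

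Our three strata are those of \cite{drezet-maican}, and we add up their classes as in \cite{yuan}. The simplification is that the classification by matrices, the normal forms and the wall-crossing can all be dropped. A destabilizing subsheaf has a section, so stability can be read from the cokernels of sections. In Section \ref{sections} this observation gives each stratum in a few lines. In Section \ref{representation} one exact sequence shows that the fixed locus is finite apart from six affine lines. In Section \ref{fixed_locus} the smoothness of $\M^T$ does the rest: we need not list the fixed points, find the closures of the lines, or compute a tangent space. None of the results in the preceding paragraph is assumed. The general facts that we use are stated in Section \ref{review}.

The same computation recovers the Hodge numbers found in \cite{choi-maican}.

\begin{proposition}
\label{hodge_numbers}
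We have $h^{ij}(\M)=0$ for $i\neq j$, and $h^{ii}(\M)=b_{2i}(\M)$.
\end{proposition}

\section{A review of the general tools}
\label{review}

Sheaves are coherent and $\OO=\OO_{\PP^2}$. A plane curve is any non-zero effective divisor. Varieties may be reducible. From the theory of Bia{\l}ynicki-Birula we need only the following statement.

\begin{theorem}[{\cite{bb}, \cite[Lemma 4.1 and Theorem 4.4]{carrell}}]
\label{homology_basis}
Let a torus $T$ act on a smooth projective variety $X$. The connected components $X_1,\dots,X_r$ of $X^T$ are smooth and projective, and there are integers $p_i\ge 0$ such that, for all $k$,
\[
\HH_k(X,\ZZ)\simeq\bigoplus_{i=1}^r \HH_{k-2p_i}(X_i,\ZZ).
\]
\end{theorem}

Every complex variety $X$ has a Hodge--Deligne polynomial $E(X)\in\ZZ[u,v]$, which equals $\sum(-1)^{i+j}h^{ij}(X)u^iv^j$ when $X$ is smooth and projective \cite[\S 1]{danilov}. It is additive over locally closed decompositions and multiplicative in Zariski locally trivial fibrations. A bijective morphism preserves it, being an isomorphism over each piece of some stratification. We write
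\[
q=uv=E(\CC), \qquad [n]=1+q+\dots+q^{n-1}=E(\PP^{n-1}).
\]
The cell decomposition of the Hilbert scheme of points \cite{ellingsrud} gives
\begin{equation}
\label{hilb}
E(\Hilb^3\PP^2)=1+2q+5q^2+6q^3+5q^4+2q^5+q^6.
\end{equation}

By a \emph{pure} sheaf we mean a one-dimensional sheaf on $\PP^2$ with no non-zero subsheaf of finite length. We recall the duality for these sheaves \cite[\S 1.1]{huybrechts}. A pure sheaf $\G$ is the cokernel of an injective map between vector bundles of equal rank. Its dual $\G^\D={\mathcal Ext}^1(\G,\omega_{\PP^2})$ is the cokernel of the transposed map, twisted by $\omega_{\PP^2}$. Hence duality is a contravariant involution of the category of pure sheaves, is local on $\PP^2$, and takes flat families to flat families. By Serre duality it turns the Hilbert polynomial $rm+\chi$ into $rm-\chi$, and $h^0(\G^\D)=h^1(\G)$. For a curve $C$ of degree $d$ we have
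\[
\OO_C^\D\simeq\OO_C(d-3), \qquad \chi(\OO_C)=d(3-d)/2,
\]
and every section of $\OO_C(k)$ is the restriction of a form of degree $k$.

Finally, take two flat families of sheaves $\mathcal A_b$, $\mathcal B_b$ on $\PP^2$ over a smooth base, with $\Hom(\mathcal A_b,\mathcal B_b)=\Ext^2(\mathcal A_b,\mathcal B_b)=0$ for all $b$. Then the spaces $\Ext^1(\mathcal A_b,\mathcal B_b)$ form a vector bundle, whose projectivization carries a universal family of non-split extensions \cite{lange}.

\section{Stable sheaves and their sections}
\label{sections}

A sheaf $\F$ with Hilbert polynomial $4m+1$ is stable if and only if
\begin{equation}
\label{stability}
\chi(\F')\le 0 \quad\text{for every subsheaf } \F'\subsetneq\F.
\end{equation}
This is well known, see for instance \cite[\S 3.1]{cgkt}. Indeed, for $\F'$ of multiplicity $0$ the condition expresses purity, for multiplicity $r=1,2,3$ it says that $\chi(\F')/r<1/4$, and for multiplicity $4$ it is automatic.

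A non-zero section $s$ of a pure sheaf $\G$ generates a subsheaf $\OO s\simeq\OO_C$. The scheme $C$ is one-dimensional without isolated or embedded points, so it is a plane curve. Its degree is at most the multiplicity of $\G$, with equality precisely when the \emph{cokernel} $\G/\OO s$ of $s$ has finite length.

\begin{lemma}
\label{criterion}
A sheaf $\F$ with Hilbert polynomial $4m+1$ is stable if and only if the cokernel of each non-zero section either has finite length or is isomorphic to $\OO_L$ for some line $L$.
\end{lemma}

\begin{proof}
Let $\F$ be stable and let $\OO s\simeq\OO_C$. If $\deg C=4$, the cokernel has finite length. Otherwise \eqref{stability} gives $\chi(\OO_C)\le0$, so $C$ is a cubic and $\F/\OO_C$ has Hilbert polynomial $m+1$. This quotient is pure, because the preimage of a non-zero subsheaf of finite length would violate \eqref{stability}. It has a non-zero section since $\chi=1$. That section generates some $\OO_L$, which has the same Hilbert polynomial and is therefore the whole quotient.

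Conversely, assume the condition on sections, and suppose that $\F'\subsetneq\F$ has $\chi(\F')\ge1$. Then $\F'$ has a section $s\neq0$, and $\F/\F'$ is a non-zero quotient of $\F/\OO s$. So $\F/\F'$ has finite length or is $\OO_L$. In both cases $\chi(\F/\F')\ge1$, whence $\chi(\F)\ge2$, a contradiction.
\end{proof}

The next lemma is the set-theoretic part of the usual correspondence between stable pairs and subschemes of curves \cite[Proposition B.8]{pt}. We write $\I_{Z,Q}\subset\OO_Q$ for the ideal of a subscheme $Z\subset Q$.

\begin{lemma}
\label{pairs}
Let $\G$ range over the pure sheaves with Hilbert polynomial $4m+n-2$, and $s$ over the sections of $\G$ with cokernel of finite length. The isomorphism classes of pairs $(\G,s)$ correspond bijectively to the pairs $(Z,Q)$, where $Q$ is a quartic and $Z\subset Q$ has length $n$. Under this bijection $\G^\D\simeq\I_{Z,Q}(1)$.
\end{lemma}

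\begin{proof}
A pair $(\G,s)$ amounts to a quartic $Q$ and a map of pure sheaves $\OO_Q\to\G$ which is an isomorphism off a finite set. By duality, it amounts to $Q$ and a map of pure sheaves $\G^\D\to\OO_Q(1)$ with the same property. Such a map is injective by purity, and its image is $\I_{Z,Q}(1)$ for a unique finite scheme $Z$. The length of $Z$ is $2-\chi(\G^\D)=n$.
\end{proof}

Let $\F$ give a point of $\M$. If $\HH^1(\F)=0$, then $\F$ has exactly one non-zero section up to scalars. By Lemma \ref{criterion} there are thus three mutually exclusive cases.

\subsection{Case 1. Sheaves with $\HH^1(\F)\neq0$}

Here $\F^\D$ has a non-zero section, which generates $\OO_Q$ for a curve $Q$ of degree $d\le4$. Dualizing gives a non-zero map $\F\to\OO_Q(d-3)$. By \eqref{stability} its image has $\chi\ge1$, and so has a non-zero section. This is impossible for $d\le2$. For $d=3$ it forces the image to be $\OO_Q$, which has $\chi=0$. Hence $d=4$, and Lemma \ref{pairs} applied to $\F^\D$ gives $\F\simeq\I_{p,Q}(1)$ for a point $p\in Q$.

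Conversely, let $\F=\I_{p,Q}(1)$ for any point $p$ on any quartic $Q$. The non-zero sections of $\F$ are the equations of the lines $L$ through $p$. The cokernel of such a section is $\I_{p,Q\cap L}(1)$, which has finite length if $L\not\subset Q$ and is $\OO_L$ if $L\subset Q$. So $\F$ is stable by Lemma \ref{criterion}. As $h^0(\F)=2$, we have $h^0(\F^\D)=h^1(\F)=1$, so $\F$ determines $(p,Q)$ by Lemma \ref{pairs}.

These sheaves therefore correspond bijectively to the points of the universal quartic $B_1=\{(p,Q)\mid p\in Q\}$, a $\PP^{13}$-bundle over $\PP^2$.

\subsection{Case 2. Sheaves with $\HH^1(\F)=0$ and cokernel of finite length}

By Lemma \ref{pairs}, $\F\simeq\I_{Z,Q}(1)^\D$ for a unique pair $(Z,Q)$ with $Z$ of length $3$. For any sheaf of this form $h^1(\F)=h^0(\I_{Z,Q}(1))$, which vanishes exactly when $Z$ lies on no line. In that case the only section of $\F$, up to scalars, has cokernel of finite length. So $\F$ is stable by Lemma \ref{criterion}.

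These sheaves therefore correspond bijectively to the points of the variety $B_2$ of pairs $(Z,Q)$ with $Z\subset Q$ non-collinear of length $3$. A scheme of length $3$ imposes independent conditions on quartics, so $B_2$ is a $\PP^{11}$-bundle over the non-collinear locus in $\Hilb^3\PP^2$.

\subsection{Case 3. Sheaves with $\HH^1(\F)=0$ and cokernel $\OO_L$}

Here the section gives an extension
\[
0\to\OO_C\to\F\to\OO_L\to0
\]
with $C$ a cubic. Since $\OO_C$ and $\OO_L$ have only scalar automorphisms, $\F$ determines $L$, $C$ and, up to a scalar, the extension class $e$.

Now let $L$ be any line and $C$ any cubic, possibly containing $L$. Apply $\Hom(-,\OO_C)$ to $0\to\OO(-L)\to\OO\to\OO_L\to0$. The equation of $L$ is a non-zero section of $\OO_C(L)$, and $\HH^1(\OO_C(L))=0$. We obtain $\Hom(\OO_L,\OO_C)=\Ext^2(\OO_L,\OO_C)=0$ and an exact sequence
\begin{equation}
\label{ext}
0\to\HH^0(\OO_C(L))/\HH^0(\OO_C)\to\Ext^1(\OO_L,\OO_C)\stackrel{\delta}{\to}\HH^1(\OO_C)\to0,
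\end{equation}
whose terms have dimensions $2$, $3$, $1$. For an extension $\F$ of class $e$, the connecting map $\HH^0(\OO_L)\to\HH^1(\OO_C)$ sends $1$ to $\pm\delta(e)$. Thus $\HH^1(\F)=0$ exactly when $\delta(e)\neq0$. In that case $\HH^0(\F)=\HH^0(\OO_C)$, so $\F$ is stable by Lemma \ref{criterion}.

These sheaves therefore correspond bijectively to the points of
\[
B_3=\{(L,C,[e])\mid [e]\in\PP(\Ext^1(\OO_L,\OO_C)),\ \delta(e)\neq0\}.
\]
This is the complement of a $\PP^1$-subbundle in a $\PP^2$-bundle over the space $\PP^2\times\PP^9$ of pairs $(L,C)$.

\medskip

The three cases combine as follows.

\begin{proposition}
\label{bijection}
The above constructions define a $T$-equivariant bijective morphism $B_1\sqcup B_2\sqcup B_3\to\M$.
\end{proposition}

\begin{proof}
We have shown that the map is bijective, and the constructions commute with automorphisms of $\PP^2$. The map is a morphism because it comes from flat families. Over $B_1$ and $B_2$ the sheaves $\I_{Z,Q}$ are the kernels of a surjection $\OO_Q\to\OO_Z$ of flat families, so they form a flat family, as do their twists and duals. Over $B_3$ we have the universal extension.
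\end{proof}

\section{Torus representation of the extension spaces}
\label{representation}

Distinct monomials of the same degree have distinct weights, so the $T$-invariant subschemes of $\PP^2$ are defined by monomials. There are thus only finitely many invariant curves of given degree, and finitely many invariant subschemes of given finite length.

\begin{proposition}
\label{six_lines}
The sets $B_1^T$ and $B_2^T$ are finite, and $B_3^T$ is the disjoint union of a finite set and six affine lines.
\end{proposition}

\begin{proof}
The first assertion follows from the preceding remark. A fixed point of $B_3$ lies over a pair $(L,C)$ in which $L$ is a coordinate line, say $x_0=0$, and $C$ is defined by a cubic monomial $g$. Then \eqref{ext} is a sequence of representations of $T$.

The space $\HH^0(\OO_C(L))=\HH^0(\OO(L))$ has basis $1$, $x_1/x_0$, $x_2/x_0$. The space $\HH^1(\OO_C)\simeq\HH^2(\OO(-C))$ is spanned by the \v Cech cocycle $g/(x_0x_1x_2)$ for the standard affine cover. Hence $\Ext^1(\OO_L,\OO_C)$ has a basis of eigenvectors $e_1,e_2,e_3$, with $e_1,e_2$ spanning $\ker\delta$, whose weights are those of the rational functions
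\[
\frac{x_1}{x_0},\qquad \frac{x_2}{x_0},\qquad \frac{g}{x_0x_1x_2}.
\]
The fibre of $B_3$ over $(L,C)$ is the affine plane of points $[ae_1+be_2+e_3]$. The torus scales $a$ and $b$ by the weights of $x_1^2x_2/g$ and $x_1x_2^2/g$. The fixed locus in this plane is therefore a coordinate axis if $g=x_1^2x_2$ or $g=x_1x_2^2$, and the origin otherwise. Each of the three choices of $L$ thus gives two affine lines.
\end{proof}

\section{Betti numbers and the torus fixed locus}
\label{fixed_locus}

\begin{proof}[Proof of Theorem \ref{main_theorem} and Proposition \ref{hodge_numbers}]
A collinear scheme of length $3$ is a divisor on a unique line. So the collinear locus in $\Hilb^3\PP^2$ is the bijective image of a $\PP^3$-bundle over the dual plane, and its Hodge--Deligne polynomial is $[3][4]$. All our projective bundles come from vector bundles, so Proposition \ref{bijection} gives
\[
E(\M)=[3][14]+[12]\big(E(\Hilb^3\PP^2)-[3][4]\big)+q^2[3][10].
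\]
Using $[14]+q^2[10]=(1+q^2)[12]$ and \eqref{hilb}, we find
\begin{align*}
E(\M)&=[12]\big(E(\Hilb^3\PP^2)-(q+q^3)[3]\big)\\
&=(1+q+\dots+q^{11})(1+q+4q^2+4q^3+4q^4+q^5+q^6).
\end{align*}
Since $\M$ is smooth and projective, this proves Proposition \ref{hodge_numbers}. Expanding and putting $q=x^2$ gives the stated polynomial $P_{\M}(x)$. In particular, the Betti numbers of $\M$ add up to $12\cdot16=192$.

By Propositions \ref{bijection} and \ref{six_lines}, $E(\M^T)=n+6q$ for some integer $n$. As $\M^T$ is smooth and projective, its Betti numbers are $b_0=n$, $b_2=6$, and zero in all other degrees. The vanishing above degree $2$ shows that its components are points and curves. There are six curves because $b_2=6$, and they have genus zero because $b_1=0$. Thus $\M^T$ consists of six copies of $\PP^1$ and $n-6$ isolated points.

Theorem \ref{homology_basis} now shows that $\HH_*(\M,\ZZ)$ is free of rank $n+6$. Hence $n+6=192$, and the number of isolated fixed points is $n-6=180$.
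\end{proof}

\begin{remark}
The value $n=186$ can be checked directly. Each of the $3$ coordinate points lies on $14$ monomial quartics. Each of the $10$ invariant non-collinear schemes of length $3$ lies on $12$ monomial quartics. The set $B_3^T$ has $3\cdot8$ isolated points. The total is $42+120+24=186$, in agreement with the lists in \cite{choi-maican, yuan-pavings}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bb}
A. Bia{\l}ynicki-Birula. \emph{Some theorems on actions of algebraic groups.} Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{carrell}
J. Carrell. \emph{Torus actions and cohomology.} Encyclopaedia Math. Sci. \textbf{131}, Springer, Berlin, 2002.

\bibitem{choi-chung}
J. Choi, K. Chung. \emph{Moduli spaces of $\alpha$-stable pairs and wall-crossing on $\PP^2$.} arXiv:1210.2499.

\bibitem{cgkt}
J. Choi, M. van Garrel, S. Katz, N. Takahashi. \emph{Local BPS invariants: enumerative aspects and wall-crossing.} Int. Math. Res. Not. (2020).

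\bibitem{choi-maican}
J. Choi, M. Maican. \emph{Torus action on the moduli spaces of plane sheaves.} arXiv:1304.4871.

\bibitem{chung-moon}
K. Chung, H.-B. Moon. \emph{Chow ring of the moduli space of stable sheaves supported on quartic curves.} arXiv:1506.00298.

\bibitem{danilov}
V. Danilov, A. Khovanskii. \emph{Newton polyhedra and an algorithm for computing Hodge--Deligne numbers.} Math. USSR-Izv. \textbf{29} (1987), 279--298.

\bibitem{drezet-maican}
J.-M. Dr\'ezet, M. Maican. \emph{On the geometry of the moduli spaces of semi-stable sheaves supported on plane quartics.} Geom. Dedicata \textbf{152} (2011), 17--49.

\bibitem{ellingsrud}
G. Ellingsrud, S. A. Str{\o}mme. \emph{On the homology of the Hilbert scheme of points in the plane.} Invent. Math. \textbf{87} (1987), 343--352.

\bibitem{huybrechts}
D. Huybrechts, M. Lehn. \emph{The geometry of moduli spaces of sheaves.} Second edition, Cambridge University Press, 2010.

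\bibitem{iena}
O. Iena. \emph{On the fine Simpson moduli spaces of $1$-dimensional sheaves supported on plane quartics.} Open Math. \textbf{16} (2018), 46--62.

\bibitem{lange}
H. Lange. \emph{Universal families of extensions.} J. Algebra \textbf{83} (1983), 101--112.

\bibitem{lepotier}
J. Le Potier. \emph{Faisceaux semi-stables de dimension $1$ sur le plan projectif.} Rev. Roumaine Math. Pures Appl. \textbf{38} (1993), 635--678.

\bibitem{pt}
R. Pandharipande, R. Thomas. \emph{Stable pairs and BPS invariants.} J. Amer. Math. Soc. \textbf{23} (2010), 267--297.

\bibitem{sahin}
M. Sahin. \emph{Direct computation of the degree $4$ Gopakumar--Vafa invariant on a Calabi--Yau $3$-fold.} Ph.D. thesis, University of Illinois at Urbana-Champaign, 2009.

\bibitem{yuan}
Y. Yuan. \emph{Moduli spaces of semistable sheaves of dimension $1$ on $\PP^2$.} arXiv:1206.4800.

\bibitem{yuan-pavings}
Y. Yuan. \emph{Affine pavings for moduli spaces of pure sheaves on $\PP^2$ with degree $\le 5$.} arXiv:1312.7117.

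\end{thebibliography}

\end{document}
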